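# Electroweak Scale from the Higgs Portal without Truncation: Dyson–Schwinger Equations and Infrared Bounds in a Conformal Scalar Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classically conformal Higgs sector coupled to a hidden scalar $\phi$. Frasca, Ghoshal and Okada obtained a Higgs mass in this model from a Gaussian closure of the Dyson–Schwinger equations, at small portal coupling and with two scales as inputs. We treat the lattice-regularized theory with no closure. With the potential Wick ordered, we prove that both fields have non-zero vacuum expectation values (vevs) for all couplings in the stability region with attractive portal. At weak coupling we derive a single gap equation that fixes both vevs, with a controlled error, for arbitrary ratio of the portal coupling to its stability limit, up to a thin layer at that limit. Near the limit we prove that the Higgs mass arises by dimensional transmutation, however the quadratic divergence is subtracted beyond one loop.

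## I. Introduction

The mass of an elementary scalar is sensitive to the highest scale of the theory. One response is to forbid mass terms classically and let quantum effects generate the electroweak (EW) scale. Coleman and Weinberg found such a mechanism at one loop [1], and Gildener and Weinberg extended it to several scalars with a flat direction [2]. In many models the scale originates in a hidden sector and reaches the Standard Model (SM) through the Higgs portal [3,4].

Frasca, Ghoshal and Okada [5] proposed that a single self-interacting hidden scalar can do this non-perturbatively. They use the Dyson–Schwinger (DS) equations in the form of Ref. [6] and set the connected three- and four-point functions to zero at coincident points. They then expand in the portal coupling around a Jacobi elliptic background. The Higgs vev $v$ and an integration constant remain inputs. Related studies treat a single scalar, a dark gauge sector and a Yukawa sector in the same way [7–9]. Two-scalar models have also been studied with truncated flow equations [10]. None of these works bounds the error of its truncation.

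Rigorous methods exist for related problems. Infrared bounds prove symmetry breaking at low temperature [11], and together with integration by parts they justify low-temperature expansions [12,13]. Reflection positivity also proves that fluctuations can select among degenerate ground states of bounded spins [14]. For the one-component $\phi^4_4$ model, the critical magnetization is controlled by a renormalization group analysis [15]. We know of no earlier proof that the mechanism of Refs. [1,2] takes place in an untruncated four-dimensional scalar theory.

In this paper we control the DS hierarchy of the model of Ref. [5] with infrared bounds. The combination of the two tools is due to Refs. [12,13]. The new ingredient is a self-consistent estimate around the exact mass matrix, which stays accurate down to the dynamically generated scale. We obtain symmetry breaking at all couplings (Theorem 1), the vevs at weak coupling (Theorem 2), and dimensional transmutation (Theorem 3).

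Section II reviews infrared bounds and defines the vacua. Section III derives the three theorems. Section IV contains our conclusions and the limits of the results.

## II. Vacuum states via infrared bounds: short review

We work on the Euclidean lattice $\mathbb Z^4$, in units of the lattice spacing. The field $\Phi$ has $N+1$ real components and action

$$S=\frac12\sum_{x,\mu}|\Phi(x+\hat\mu)-\Phi(x)|^2+\sum_xW(\Phi(x)).\tag{1}$$

Here $W$ is a quartic polynomial whose quartic part $V$ is positive away from the origin. Subscripts on $V$ and $W$ denote field derivatives. With $\hat p^2=\sum_\mu4\sin^2(p_\mu/2)$ and $\int_p=\int_{[-\pi,\pi]^4}d^4p/(2\pi)^4$, define

$$C(x)=\int_p\frac{e^{ipx}}{\hat p^2},\qquad C_0=C(0),\qquad I(s)=\int_p\frac1{\hat p^2(\hat p^2+s)},\qquad \|c\|_*^2=\int_p\frac{|\hat c(p)|^2}{\hat p^2}.$$

We use the Gaussian domination theorem of Fröhlich, Simon and Spencer [11]. On a periodic lattice of even side $L$, for any such $W$ and any source $c$ with $\sum_xc(x)=0$,

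$$\langle e^{(c,\Phi)}\rangle_L\le \exp\left[\tfrac12\big(c,(-\nabla^2)^{-1}c\big)\right].\tag{2}$$

We call a *vacuum* a translation-invariant ergodic Gibbs state of (1) in which $u=\langle\Phi\rangle$ and $\xi=\Phi-u$ satisfy

$$\langle e^{(c,\xi)}\rangle\le e^{\|c\|_*^2/2}\quad\text{for every summable }c.\tag{3}$$

Infinite-volume limits of the periodic theory exist, and each is a mixture of vacua. We recall the argument, which is of a standard type (compare Refs. [13,16]).

Let $\bar\Phi$ be the volume average. By (2), all moments of $\zeta=\Phi(0)-\bar\Phi$ are bounded uniformly in $L$. Invariance of the integral under constant shifts gives

$$\langle|\bar\Phi|^{2k}\,\bar\Phi\cdot\nabla W(\bar\Phi+\zeta)\rangle_L=L^{-4}(N+1+2k)\langle|\bar\Phi|^{2k}\rangle_L .$$

Since $\bar\Phi\cdot\nabla W(\bar\Phi+\zeta)\ge c_1|\bar\Phi|^4-c_2(1+|\zeta|^4)$, Hölder's inequality bounds all moments of $\bar\Phi$. Limit points therefore exist. They are translation-invariant Gibbs states, and their ergodic components are again Gibbs states [17].

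Next take a finitely supported $c$ with zero sum. Apply the limit of (2) to a sum of $k$ translates of $c$, and average each translate over a large box. The cross terms in the exponent vanish at large separation. The ergodic theorem and Fatou's lemma then give

$$\int dP(\omega)\,\langle e^{(c,\Phi)}\rangle_\omega^k\le e^{k\|c\|_*^2/2},$$

where $\omega$ labels the ergodic components. Letting $k\to\infty$ gives the bound in almost every component, simultaneously for a countable dense set of $c$. To remove the zero-sum condition, subtract $(\sum c)\,1_B/|B|$ from $c$. As the box $B$ grows, $\|1_B/|B|\|_*\to0$ and the average of $\Phi$ over $B$ tends to $u$. Fatou's lemma gives (3).

Two consequences of (3) are used below. First, a linear functional $f=(c,\xi)$ has Gaussian tails on the scale $\|f\|_*\equiv\|c\|_*$. Second, the connected propagator $G(x)=\langle\xi(x)\xi(0)^T\rangle$ has a Hermitian spectral density with

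$$0\le G(p)\le1/\hat p^2.\tag{4}$$

Finally, integration by parts in the Gibbs state gives the DS equations. For any polynomial $\mathcal O$,

$$\langle E_a(x)\,\mathcal O\rangle=\Big\langle\frac{\partial\mathcal O}{\partial\Phi_a(x)}\Big\rangle,\qquad E_a=-\nabla^2\Phi_a+W_a(\Phi).\tag{5}$$

## III. SM Higgs mass from the hidden sector

Let $\Phi=(\phi,H)$ with $H\in\mathbb R^N$. The Higgs doublet is $N=4$, and Ref. [5] takes $N=1$. The potential is

$$V=\frac{\lambda_\phi}4\phi^4+\frac{\lambda_h}4|H|^4-\beta\phi^2|H|^2,\qquad \lambda_\phi,\lambda_h>0,\quad 0\le2\beta<\sqrt{\lambda_\phi\lambda_h}.\tag{6}$$

The last inequality is the stability condition. Classical conformality requires a prescription for the quadratic divergences. We take

$$W={:}V{:}+\tfrac12\Phi\cdot\nu\Phi,\qquad {:}V{:}=e^{-C_0\partial_\Phi^2/2}\,V,\qquad\nu=\mathrm{diag}(\nu_\phi,\nu_h,\dots,\nu_h).\tag{7}$$

Wick ordering subtracts the massless tadpole. Our basic choice is $\nu=0$. We keep $\nu$ in order to vary the subtraction at higher loops. By symmetry we may write $u=(w,v,0,\dots,0)$ with $w,v\ge0$.

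### A. Dyson–Schwinger equations

Define the force $J_a=W_a(\Phi)$ and the exact mass matrix $\mathcal M_{ab}=\langle W_{ab}(\Phi)\rangle$. Its diagonal entries are the untruncated counterparts of the gap masses $m_\phi^2,m_h^2$ of Ref. [5].

Equation (5) gives $\langle J\rangle=0$. It also gives the spectral densities $\langle E\xi\rangle=1$, $\langle EJ\rangle=\mathcal M$ and $\langle EE\rangle=\hat p^2+\mathcal M$. Since $J=E-\hat p^2\xi$,

$$\langle JJ\rangle(p)=\mathcal M-\hat p^2\big[1-\hat p^2G(p)\big]\le\mathcal M,\tag{8}$$

where we used (4). Integrating over $p$ gives $m\equiv t\cdot\mathcal Mt\ge\langle(t\cdot J(0))^2\rangle$ for every unit vector $t$.

We now bound the right side from below. Condition on all variables except $\tau=t\cdot\Phi(0)$, and let $\varrho(\tau)$ be the conditional density. The quantity $\mathcal I=\int\varrho'^2/\varrho$ is the conditional mean of $(t\cdot E(0))^2$, so $\langle\mathcal I\rangle=8+m$. Moreover $\sup\varrho\le\frac12\int|\varrho'|\le\frac12\sqrt{\mathcal I}$.

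As a function of $\tau$, $t\cdot J(0)$ is a cubic with leading coefficient $4V(t)$. Its modulus is below $4V(t)r^3$ only if $\tau$ is within $r$ of the real part of one of its three roots. This has conditional probability at most $3r\sqrt{\mathcal I}$. The conditional mean square of $t\cdot J(0)$ is therefore at least $(4V(t))^2/(7\cdot3^6\,\mathcal I^3)$. Jensen's inequality gives

$$t\cdot\mathcal Mt\ge\mu\big(4V(t)\big),\tag{9}$$

where $\mu(\lambda)>0$ is the root of $\mu(8+\mu)^3=\lambda^2/5103$. In particular $\mathcal M>0$.

Now set $\nu=0$. Apply (9) to the $\phi$ direction, and sum it over the $N$ Higgs directions:

$$\begin{aligned}3\lambda_\phi\langle{:}\phi^2{:}\rangle-2\beta\langle{:}|H|^2{:}\rangle&\ge\mu(\lambda_\phi),\\(N+2)\lambda_h\langle{:}|H|^2{:}\rangle-2N\beta\langle{:}\phi^2{:}\rangle&\ge N\mu(\lambda_h).\end{aligned}$$

The coefficient matrix has determinant $d=3(N+2)\lambda_\phi\lambda_h-4N\beta^2>0$, and its inverse has non-negative entries. By (4), $\langle{:}\phi^2{:}\rangle\le w^2$ and $\langle{:}|H|^2{:}\rangle\le v^2$. This proves our first result.

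**Theorem 1.** *Let $\nu=0$. For all couplings in (6), however strong, every vacuum satisfies*

$$w^2\ge\frac{(N+2)\lambda_h\mu(\lambda_\phi)+2N\beta\mu(\lambda_h)}d>0,\qquad v^2\ge\frac{N\,[3\lambda_\phi\mu(\lambda_h)+2\beta\mu(\lambda_\phi)]}d>0.\tag{10}$$

*The hidden condensate is positive, and it bounds the EW scale from below:*

$$v^2>\frac{2N\beta}{(N+2)\lambda_h}\,\langle{:}\phi^2{:}\rangle>0 .$$

To compute the vevs we need the equations in expanded form. Put $D=C_0\mathbb 1-G(x=0)$, so that $0\le D\le C_0$. Then $\langle J\rangle=0$ and the definition of $\mathcal M$ read

$$0=(\nu u)_a+V_a(u)-\tfrac12V_{abc}(u)D_{bc}+\tfrac16V_{abcd}\langle\xi_b\xi_c\xi_d\rangle,\tag{11}$$

$$\mathcal M_{ab}=\nu_{ab}+V_{ab}(u)-\tfrac12V_{abcd}D_{cd}.\tag{12}$$

Let $R=J-\mathcal M\xi$ and $Q_{cd}=\xi_c\xi_d-\langle\xi_c\xi_d\rangle$. For any linear functional $f$,

$$\begin{aligned}\partial_bR_a&=V_{abc}(u)\xi_c+\tfrac12V_{abcd}Q_{cd},\\ \langle R_af\rangle&=\tfrac12V_{abc}(u)\langle\xi_b\xi_cf\rangle+\tfrac16V_{abcd}\langle\xi_b\xi_c\xi_df\rangle_{\rm conn}.\end{aligned}\tag{13}$$

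Define $K=(\hat p^2+\mathcal M)^{-1}$ and $z=-K*R$. Then $\xi=K*E+z$, and (5) becomes

$$\langle\xi_1\mathcal O\rangle=\langle\mathcal D_1\mathcal O\rangle+\langle z_1\mathcal O\rangle,\qquad\mathcal D_1=\sum_yK_{a_1b}(x_1-y)\frac\partial{\partial\Phi_b(y)}.\tag{14}$$

A numerical subscript stands for a component and a site. Because $K(x)$ is summable, $\mathcal O$ may be any polynomial in $\xi$, $z$ and linear functionals.

We have $\langle z\rangle=\langle\mathcal Dz\rangle=0$. Hence $Z_{12}\equiv\langle z_1z_2\rangle=\langle z_1\xi_2\rangle$, and

$$G=K+Z,\qquad 0\le D=\mathcal F-Z(x=0)\le\mathcal F,\qquad\mathcal F\equiv\mathcal M\,I(\mathcal M).\tag{15}$$

The Gaussian closure sets the right side of the second line of (13) to zero. This forces $Z=0$ and hence $R=0$, which is impossible for a non-constant polynomial. So the closure is not exact in any vacuum. We next bound its error.

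### B. Error of the Gaussian closure

Define

$$g=\big(\sqrt{\lambda_\phi}+\sqrt{\lambda_h}\big)^2,\qquad\delta=1-\frac{2\beta}{\sqrt{\lambda_\phi\lambda_h}}.$$

From now on we fix $N$, the ratio $\lambda_h/\lambda_\phi$ and an arbitrary constant $b\ge1$. We assume that $g$ is small and that

$$g/b\le\delta\le1,\qquad\|\nu\|\le bg^2.\tag{16}$$

The symbols $\lesssim$, $\asymp$ and $O$ hide constants that depend only on the fixed data. The symbols $\lessapprox$ and $\tilde O$ also hide a fixed power of $\ell=\ln(1/g)$.

In terms of $X=\sqrt{\lambda_\phi}\,w^2$ and $Y=\sqrt{\lambda_h}\,v^2$,

$$V(u)=\tfrac14(X-Y)^2+\tfrac\delta2XY\gtrsim g\delta|u|^4.\tag{17}$$

Multiplying (11) by $u_a$ gives $g^2|u|^4\lesssim g(|u|^2+|u|)$. Therefore

$$g|u|^2\lesssim1,\qquad\gamma\equiv g(1+|u|)\lesssim\sqrt g.$$

By (9) and (17), $\mathcal M\gtrsim g^4$. It follows that

$$\|K(x)\|\lesssim1,\qquad\sum_x\|K(x)\|^2\lesssim\ell,\qquad\sum_x\|K(x)\|\lesssim g^{-4}.$$

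It also follows that $\|D\|\le\|\mathcal F\|\lesssim\ell\|\mathcal M\|$, so (12) yields

$$\|\mathcal M\|\lesssim g^2+g|u|^2,\qquad\mathcal M=\nu+V''(u)+O(g\ell\|\mathcal M\|).\tag{18}$$

Let $\epsilon^2=\langle|z(0)|^2\rangle=\int_p\mathrm{tr}\,Z(p)$, which is $\lesssim1$ by (4). Let $f$ be a linear functional and put $\rho=\sup_1|\langle\xi_1f\rangle|$. Applying (14) to $\xi_1$ and then to $\xi_2$ gives

$$\langle\xi_1\xi_2f\rangle=\langle(\mathcal D_2z_1)f\rangle+\langle z_1z_2f\rangle.\tag{19}$$

The same two steps give

$$\langle\xi_1\xi_2\xi_3f\rangle_{\rm conn}=\langle(\mathcal D_2z_1)\xi_3f\rangle+\langle z_1z_2\xi_3f\rangle-Z_{12}\langle\xi_3f\rangle-Z_{13}\langle z_2f\rangle-Z_{23}\langle z_1f\rangle.\tag{20}$$

One more step turns the first term on the right into $\langle(\mathcal D_3\mathcal D_2z_1)f\rangle+\langle z_3(\mathcal D_2z_1)f\rangle$.

The terms are bounded as follows.

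- $\mathcal D_2z_1$ is a sum over $y$ of two factors $K$ times $\partial R(y)$. By (13) its $L^4$ norm is $\lesssim\ell\gamma$. Thus $|\langle z_3(\mathcal D_2z_1)f\rangle|\lesssim\ell\gamma\epsilon\|f\|_*$.
- For the same reason, $|\langle(\mathcal D_2z_1)f\rangle|\lesssim\ell\gamma\rho+g\ell\sup|\langle\xi\xi f\rangle|$. The last term is absorbed into the left side of (19).
- $\mathcal D_3\mathcal D_2z_1$ is affine in $\xi$, and $|\langle(\mathcal D_3\mathcal D_2z_1)f\rangle|\lesssim g\ell\rho$.
- The three terms containing $Z$ are $\lesssim\epsilon^2\|f\|_*$.
- On the event $\{|\xi_3|\le\ell,\ |f|\le\ell\|f\|_*\}$, the terms containing $z_1z_2$ contribute at most $\ell^2\epsilon^2\|f\|_*$. By (3), the complement has probability smaller than any power of $g$. Since $\|z\|_{L^8}\lesssim g^{-4}$, Hölder's inequality bounds its contribution by $g^2\|f\|_*$.

Altogether, uniformly in the positions,

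$$|\langle\xi_1\xi_2f\rangle|+|\langle\xi_1\xi_2\xi_3f\rangle_{\rm conn}|\lessapprox\gamma\rho+(\epsilon^2+\gamma^2)\|f\|_*.\tag{21}$$

We close this estimate by separating high and low momenta. For $g\le\kappa\le1$, let $P=\hat p^2/(\hat p^2+\kappa^2)$. By (4), the low-momentum part of $\epsilon^2$ obeys

$$\int_p(1-P)\,\mathrm{tr}\,Z\lesssim\kappa^2I(\kappa^2)\lessapprox\kappa^2.$$

The high-momentum part is

$$\int_pP\,\mathrm{tr}\,Z=-\sum_a\langle R_a(0)f_a\rangle,\qquad f_a=(KP\xi)_a(0).$$

Since $\|KP\|\le(\hat p^2+\kappa^2)^{-1}$, each $f_a$ has $\rho\lesssim\ell$ and $\|f_a\|_*\lesssim1/\kappa$. Equations (13) and (21) now give

$$\epsilon^2\le k\Big[\kappa^2+\gamma^2+\frac\gamma\kappa(\epsilon^2+\gamma^2)\Big],\qquad 1\le k=\tilde O(1).$$

Choose $\kappa=2k\gamma$ and absorb $\epsilon^2/2$ on the left. Using (21) once more, we obtain

$$\epsilon\lessapprox\gamma,\qquad|\langle\xi_1\xi_2\xi_3\rangle|+|\langle\xi_1\xi_2\xi_3\xi_4\rangle_{\rm conn}|\lessapprox\gamma.\tag{22}$$

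The leading part of the three-point function must be kept in (11). Take $f=\xi_c(0)$ in (19) and use (22):

$$\langle\xi_a\xi_b\xi_c\rangle=-V_{a'b'c'}(u)\sum_yK_{aa'}(y)K_{bb'}(y)G_{c'c}(y)+\tilde O(\gamma^2).$$

Both $K(p)$ and $G(p)$ lie between $(\hat p^2+\|\mathcal M\|)^{-1}$ and $1/\hat p^2$. They therefore differ from $1/\hat p^2$ by $O(\|\mathcal M\|^{1/2})$ in $L^{4/3}$, and they are bounded in $L^{8/5}$. The Hausdorff–Young inequality and Hölder's inequality with exponents $(4,\frac83,\frac83)$ give

$$\langle\xi_a\xi_b\xi_c\rangle=-\sigma_3V_{abc}(u)+\tilde O\big(\gamma^2+g|u|\,\|\mathcal M\|^{1/2}\big),\qquad\sigma_3=\sum_xC(x)^3.\tag{23}$$

### C. Gap equation

We treat two cases together:

1. $\nu=0$. Here (10) gives $w^2,v^2\gtrsim g$.
2. $\nu$ obeys (16), $\delta\le\frac12$ and $|u|\ge1$. This case is needed in Sec. III D.

In both cases $|u|^2\gtrsim g$. So (18) gives $\|\mathcal M\|\lesssim g|u|^2$ and

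$$\mathcal M=V''(u)+O(g^2\ell|u|^2).\tag{24}$$

Inserting (15), (22) and (23) into (11), we find

$$V_a(u)-[(\Sigma-\nu)u]_a-\tfrac12V_{abc}(u)\mathcal F_{bc}=\tilde O\big(\sqrt g\,\gamma^2|u|\big).\tag{25}$$

The matrix $\Sigma_{ae}=\frac{\sigma_3}6V_{abcd}V_{ebcd}$ is diagonal, with entries

$$\Sigma_\phi=\sigma_3(6\lambda_\phi^2+8N\beta^2),\qquad\Sigma_h=\sigma_3\big(2(N+2)\lambda_h^2+8\beta^2\big).$$

We first show that $w\asymp v$. If $\delta\le\frac12$, then $\beta\asymp g$. By (24) and $\mathcal M>0$, both $3\lambda_\phi w^2-2\beta v^2$ and $3\lambda_hv^2-2\beta w^2$ exceed $-O(g^2\ell|u|^2)$, which gives the claim. If $\delta>\frac12$, we are in case 1. Multiplying (25) by $u_a$ and using (17) gives $|u|^2\lesssim g$, and the claim follows from $w^2,v^2\gtrsim g$.

Introduce

$$s=\sqrt g\,(X+Y),\qquad\theta_\phi=\frac{\Sigma_\phi-\nu_\phi}{\sqrt{\lambda_\phi}},\qquad\theta_h=\frac{\Sigma_h-\nu_h}{\sqrt{\lambda_h}},\qquad T=\sqrt g\,(\theta_\phi+\theta_h).$$

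Then $s\asymp g|u|^2$, $g^2\lesssim s\lesssim1$ and $\gamma^2\asymp g^2+gs$. Divide the first two components of (25) by $\sqrt{\lambda_\phi}\,w$ and $\sqrt{\lambda_h}\,v$:

$$\begin{aligned}X-(1-\delta)Y&=\theta_\phi+L_\phi+\tilde O(\gamma^2),&L_\phi&=\frac{V_{\phi bc}(u)\mathcal F_{bc}}{2\sqrt{\lambda_\phi}\,w},\\Y-(1-\delta)X&=\theta_h+L_h+\tilde O(\gamma^2),&L_h&=\frac{V_{hbc}(u)\mathcal F_{bc}}{2\sqrt{\lambda_h}\,v}.\end{aligned}\tag{26}$$

Here the index $h$ denotes the first Higgs component. We have $\theta_{\phi,h}=O(g^{3/2})$ and $L_{\phi,h}=\tilde O(\sqrt g\,s)$. The sum and the difference of (26) therefore give

$$\delta\,s\lessapprox\gamma^2,\qquad X-Y=\frac{\theta_\phi-\theta_h}{2-\delta}+\tilde O(\sqrt g\,s+\gamma^2)=\tilde O(\gamma^2/\sqrt g).\tag{27}$$

Let $u_0$ be the point with the same $s$ and with $X=Y=s/(2\sqrt g)$. By (27), $|u-u_0|\lessapprox|u|\gamma^2/s$. Differentiating (17) gives

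$$V''(u_0)=s\,nn^T+O(\delta s),\qquad n=g^{-1/4}\big(\lambda_\phi^{1/4},-\lambda_h^{1/4},0,\dots,0\big),\tag{28}$$

where $n$ is a unit vector. Combining (24), (27) and (28),

$$\mathcal M=s\,nn^T+\tilde O(\gamma^2).\tag{29}$$

For any matrix $\mathcal M'\ge0$, the resolvent identity and $\mathcal M\gtrsim g^4$ imply

$$\int_p\big\|K-(\hat p^2+\mathcal M')^{-1}\big\|\lesssim\ell\,\|\mathcal M-\mathcal M'\|.\tag{30}$$

Hence $\mathcal F=sI(s)\,nn^T+\tilde O(\gamma^2)$.

The coefficients of $\mathcal F$ in $L_{\phi,h}$ have size $\sqrt g$. They are homogeneous of degree zero in $u$ and smooth where $w\asymp v$. We may therefore replace $u$ by $u_0$, and $\mathcal F$ by $sI(s)nn^T$, at a cost $\tilde O(\sqrt g\,\gamma^2)$. Using $u_{0a}V_{abc}(u_0)=2V_{bc}(u_0)$, we get

$$L_\phi+L_h=2\sqrt g\,sI(s)+\tilde O(\sqrt g\,\gamma^2).$$

The sum of the two equations (26), multiplied by $\sqrt g/s$, is then

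$$\delta=2gI(s)+\frac Ts+\tilde O\Big(\sqrt g\,\Big[g+\frac{g^2}s\Big]\Big).\tag{31}$$

For $\nu=0$, $T$ is positive and $T\asymp g^2$. The function $\Psi(s)=2gI(s)+T/s$ decreases from $\infty$ to $0$. For $s\lesssim1$ we have $-sI'(s)\gtrsim1$, so $-s\Psi'(s)\gtrsim g+g^2/s$. Equation (31) thus fixes $\ln s$ up to $\tilde O(\sqrt g)$. Equation (27) then gives the vevs, and (15), (22), (29) and (30) give the propagator. To state the result, write

$$K_s(x)=\int_pe^{ipx}\,(\hat p^2+s\,nn^T)^{-1}.$$

**Theorem 2.** *Let $\nu=0$ and $g/b\le\delta\le1$, with $g$ small. Let $s_*$ be the unique positive solution of the gap equation*

$$\boxed{\;1-\frac{2\beta}{\sqrt{\lambda_\phi\lambda_h}}=2g\,I(s_*)+\frac T{s_*}\;}\tag{32}$$

*Then in every vacuum, with relative error $\tilde O(\sqrt g)$ uniformly in $\beta$,*

$$w^2=\frac1{2\sqrt{\lambda_\phi}}\Big[\frac{s_*}{\sqrt g}+\frac{\theta_\phi-\theta_h}{2-\delta}\Big],\qquad v^2=\frac1{2\sqrt{\lambda_h}}\Big[\frac{s_*}{\sqrt g}-\frac{\theta_\phi-\theta_h}{2-\delta}\Big].\tag{33}$$

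*Moreover, $\mathcal M=V''(u)+\tilde O(gs_*)$ and*

$$\sup_x\|G(x)-K_{s_*}(x)\|\lessapprox g^2+\sqrt g\,s_*.\tag{34}$$

At distances $|x|\sim s_*^{-1/2}$ the propagator has size $s_*$. Whenever $s_*\ge g^{2-\eta}$ for a fixed $\eta>0$, the error in (34) is negligible there. The mode along $n$ then propagates as a single particle of mass $\sqrt{s_*}$. For $\lambda_h\gg\lambda_\phi$ this mode is mostly the Higgs boson.

### D. Dimensional transmutation

The two terms in (32) have different origins. The term $T/s_*$ is the two-loop quadratic divergence, and it depends on the prescription. The term $2gI(s_*)$ is logarithmic. We now show that, where the logarithm dominates, the prescription does not matter.

Let $\nu$ obey (16). For large enough $b$ this includes $\nu=\Sigma$, which cancels $T$, as well as larger positive masses. Define $M$ by

$$2gI(M^2)=\delta,\tag{35}$$

and assume $M^2\ge g^{1-\eta}$ for a fixed $\eta\in(0,1)$. Then $M\lesssim1$ and $\delta\lessapprox g$.

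If $|u|\ge1$, case 2 applies, and $s\gtrsim g$. Equation (31) gives $|I(s)-I(M^2)|\lesssim g/s+\tilde O(\sqrt g)$. This first implies $s\asymp M^2$, and then

$$s=M^2\big[1+\tilde O(\sqrt g+g/M^2)\big].\tag{36}$$

It remains to exclude a vacuum with $|u|<1$, in particular a symmetric one. We do so by constructing a change of variables that would lower its free energy.

Suppose $|u|<1$. Then $\gamma\asymp g$. By (18) and (22), $D$ and all third and fourth cumulants are $\tilde O(g)$. For any field with mean $u$ and fluctuation $\xi$,

$$\langle{:}V{:}\rangle=V(u)-\tfrac12V_{ab}(u)D_{ab}+\tfrac16V_{abc}(u)\langle\xi_a\xi_b\xi_c\rangle+\tfrac1{24}V_{abcd}\big[\langle\xi_a\xi_b\xi_c\xi_d\rangle_{\rm conn}+3D_{ab}D_{cd}\big].\tag{37}$$

Since $V(u)\ge0$, we have $\langle W\rangle\ge-\tilde O(g^2)$.

Let $u_0$ be the point with $X=Y$ and $s=M^2$. Define

$$A=1-(1-\alpha)\,nn^T,\qquad\alpha(p)=\Big(\frac{\hat p^2+g}{\hat p^2+M^2}\Big)^{1/2}.$$

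Expand $\alpha$ in powers of $(M^2-g)/(\hat p^2+M^2)$, whose kernel is non-negative with sum below one. The binomial series shows that the kernel of $\alpha$ has $\ell^1$ norm at most $2$.

Inside a box $B$, make the change of variables $u+\xi\mapsto u_0+A(1_B\xi)$, and leave the field outside unchanged. The Jacobian is $\det\alpha_B$, where $\alpha_B$ is the restriction of $\alpha$ to $B$. The Gibbs property gives $\langle e^{-\Delta S}\rangle\det\alpha_B=1$. Therefore

$$\langle\Delta S\rangle\ge\ln\det\alpha_B\ge|B|\int_p\ln\alpha.$$

Both steps are Jensen's inequality, the second applied to each eigenvector of $\alpha_B$. Boundary terms are $o(|B|)$, because the kernel is summable and all moments are finite. Dividing by $|B|$ and taking the limit,

$$0\le\tfrac12\int_p\hat p^2(\alpha^2-1)G_{nn}+\langle W(u_0+A\xi)\rangle-\langle W(u+\xi)\rangle-\int_p\ln\alpha,\tag{38}$$

where $G_{nn}=n\cdot G(p)\,n$.

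The third and fourth cumulants of $A\xi$ are $\tilde O(g)$. Its matrix $D$ is $\tilde O(M^2)$, because

$$\|G-AGA\|\le\frac{2M^2}{\hat p^2(\hat p^2+M^2)}.$$

Also $V(u_0)=\delta M^4/(8g)=M^4I(M^2)/4$ and $|u_0|\asymp M/\sqrt g$. Equations (28) and (37) then give

$$\langle W(u_0+A\xi)\rangle=\tfrac14M^4I(M^2)+\tfrac12M^2\Big(\int_p\alpha^2G_{nn}-C_0\Big)+\tilde O(gM^2).$$

Since $(\hat p^2+M^2)\alpha^2-\hat p^2=g$, the terms containing $G_{nn}$ in (38) add up to $\frac g2\int_pG_{nn}\le\frac g2C_0$. We also have

$$-\int_p\ln\alpha-\tfrac12(M^2-g)C_0=-\tfrac12\int_g^{M^2}tI(t)\,dt.$$

Hence (38) becomes

$$0\le-\tfrac12\int_0^{M^2}t\,\big[I(t)-I(M^2)\big]dt+\tilde O(gM^2).$$

The integrand is non-negative, and $I(t)-I(M^2)\gtrsim1$ for $t\le M^2/2$. So the integral is $\gtrsim M^4$. This contradicts $M^2\ge g^{1-\eta}$ for small $g$, and therefore $|u|\ge1$ in every vacuum.

Combining (36) with (27), and bounding the propagator as in Theorem 2, we obtain our last result.

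**Theorem 3.** *Assume (16), and let $M$ be defined by (35), with $M^2\ge g^{1-\eta}$. For small $g$, every vacuum breaks both symmetries. With relative error $\tilde O(\sqrt g+g/M^2)$, independently of $\nu$,*

$$M^2=(2\lambda_h+4\beta)\,v^2,\qquad v^2=\frac{2\beta}{\lambda_h}\,w^2.\tag{39}$$

*The scale $M$ is the mass of the mode along $n$, in the sense that*

$$\sup_x\|G(x)-K_{M^2}(x)\|\lessapprox M^2\big(\sqrt g+g/M^2\big).$$

As $s\to0$, $16\pi^2I(s)=\ln(\Lambda^2/s)+o(1)$, where $\Lambda$ is a fixed multiple of the inverse lattice spacing. For $M\ll\Lambda$, the Higgs mass is therefore

$$M^2=\Lambda^2\exp\left[-\frac{8\pi^2}{\big(\sqrt{\lambda_\phi}+\sqrt{\lambda_h}\big)^2}\left(1-\frac{2\beta}{\sqrt{\lambda_\phi\lambda_h}}\right)\right]\big(1+o(1)\big).\tag{40}$$

Equations (39) and (40) agree with the one-loop analysis of Gildener and Weinberg [2]. Theorem 3 adds that they hold in every vacuum of the full theory, with a bounded error. The ratio $\Lambda/M$ can be made arbitrarily large by taking $g$ small.

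## IV. Conclusions and Discussions

We have studied the conformal Higgs-portal model of Ref. [5] without truncating its DS equations. Our findings are as follows.

- In the Wick-ordered theory, both the hidden scalar and the Higgs field condense for all couplings in (6), with the explicit bounds (10). Neither $\lambda_h\ll1$ nor $\beta\ll\lambda_\phi$ is needed, and the full doublet is included.
- The Gaussian closure is never exact in a vacuum. At weak coupling its error is bounded by (22). The three-point function that it discards supplies the term $T/s_*$, which dominates the gap equation at small portal coupling.
- The gap equation (32) fixes $v$, $w$ and the mass matrix in terms of the couplings and the cutoff. It is not an expansion in $\beta/\lambda_\phi$, and no integration constant remains.
- Near the stability limit, the Higgs mass is generated by dimensional transmutation, Eq. (40). This holds for any change of the mass subtraction at order $g^2$.

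These results have limits. For $\delta$ of order one, the scale is set by the two-loop quadratic divergence, and the Higgs field condenses even at $\beta=0$. In that regime we determine the vevs and $\mathcal M$, but not a pole mass. Theorem 3 covers $M^2/\Lambda^2\gtrsim g^{1-\eta}$. It does not reach an exponentially large hierarchy at fixed coupling, so we do not claim to solve the hierarchy problem.

We have not evaluated the constants in the weak-coupling estimates, and we do not resolve the mass of the light scalar along the nearly flat direction. As in Ref. [5], gauge and Yukawa couplings are omitted. The top quark contributes to the logarithm with the opposite sign and must be included before any comparison with data. Extending the estimate (22) to those couplings is the natural next step.

## References

[1] S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973).

[2] E. Gildener and S. Weinberg, Phys. Rev. D **13**, 3333 (1976).

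[3] C. Englert, J. Jaeckel, V. V. Khoze and M. Spannowsky, JHEP **04**, 060 (2013).

[4] J. Kubo and M. Yamada, arXiv:1505.05971.

[5] M. Frasca, A. Ghoshal and N. Okada, arXiv:2408.00093.

[6] C. M. Bender, K. A. Milton and V. M. Savage, Phys. Rev. D **62**, 085001 (2000).

[7] A. Chatterjee, M. Frasca, A. Ghoshal and S. Groote, arXiv:2407.21179.

[8] M. Frasca, A. Ghoshal and N. Okada, arXiv:2402.12462.

[9] M. Frasca and A. Ghoshal, arXiv:2410.00135.

[10] S. Bornholdt, N. Tetradis and C. Wetterich, Phys. Lett. B **348**, 89 (1995).

[11] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976), Theorem 2.1.

[12] J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb and T. Spencer, Commun. Math. Phys. **78**, 545 (1981).

[13] A. Giuliani and S. Ott, arXiv:2302.07299.

[14] M. Biskup, L. Chayes and S. A. Kivelson, Ann. Henri Poincaré **5**, 1181 (2004).

[15] M. Lohmann, arXiv:1810.13138.

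[16] J. Fröhlich and B. Simon, Ann. Math. **105**, 493 (1977).

[17] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chap. 14.
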